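\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,xspace,enumitem}
\usepackage{algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kmed}{{\sf RkMed}\xspace}
\newcommand{\kmeans}{{\sf RkMeans}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\calT}{\mathcal{T}}

\title{A Short Proof of the Constant Approximation for\\
$k$-Median and $k$-Means with Outliers via Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krishnaswamy, Li and Sandeep gave a $(7.081+\eps)$-approximation for
$k$-median with outliers and a $(53.002+\eps)$-approximation for $k$-means
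with outliers, by preprocessing the instance and iteratively rounding a
strengthened linear program. We give a short, elementary proof of both
results, with the smaller ratios $5+\eps$ and $49+\eps$. The algorithm is
deterministic, runs in time $n^{O(1/\eps)}$, and respects both the number of
facilities and the number of outliers. For $k$-median with outliers, the best
ratio we know of in earlier work is $6.994+\eps$.

The algorithm is local search on distances truncated at a slowly growing
radius, a device that goes back to Chen. We show that it needs no other
ingredient. At every radius, either some swap already gives a good solution,
or the usual swap analysis applies and pays for the next increase of the
radius.
\end{abstract}

\section{Introduction}

In the $k$-median and $k$-means problems one opens $k$ facilities in a metric
space and charges each client its distance, or its squared distance, to the
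nearest one. A handful of remote clients can dominate either objective.
Charikar, Khuller, Mount and Narasimhan~\cite{CKMN01} therefore proposed
letting the algorithm choose which clients to serve.

\begin{definition}[Robust $k$-Median and $k$-Means]
An instance consists of facilities $F$, clients $C$, a metric $d$ on
$F\cup C$, and integers $k$ and $m$. A solution opens a set $S$ of at most $k$
facilities and serves at least $m$ clients. A served client $j$ pays
$d(j,S)=\min_{i\in S}d(i,j)$ in \kmed, and $d(j,S)^2$ in \kmeans. The total
payment is to be minimized.
\end{definition}

The two counting constraints together defeat the standard methods. The natural
LP has an unbounded integrality gap~\cite{KLS18}, and local search with swaps
of bounded size has an unbounded locality gap~\cite{Chen08,FKRS19}.
Chen~\cite{Chen08} found the first constant approximation for \kmed, with a
large unspecified constant. Krishnaswamy, Li and Sandeep~\cite{KLS18} then
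proved that \kmed and \kmeans have $\alpha_1(1+\eps)$- and
$\alpha_2(1+\eps)$-approximations, in time $n^{O(1/\eps^2)}$ and
$n^{O(1/\eps^3)}$ respectively, where
\[
\alpha_1=\inf_{\tau>1}\frac{3\tau-1}{\ln\tau}\approx 7.081,
\qquad
\alpha_2=\inf_{\tau>1}\frac{(\tau+1)(3\tau-1)^2}{2(\tau-1)\ln\tau}
\approx 53.002 .
\]
Their proof enumerates sparse subinstances, computes a bound on each client's
connection distance, strengthens the LP, rounds it iteratively, and repairs the
last two fractional facilities.

\subsection{Our Results}

We prove the following two theorems, in which $n$ is the size of the input and
$0<\eps\le1$.

\begin{theorem}\label{thm:median}
\kmed has a deterministic $(5+\eps)$-approximation algorithm with running time
$n^{O(1/\eps)}$.
\end{theorem}

\begin{theorem}\label{thm:means}
\kmeans has a deterministic $(49+\eps)$-approximation algorithm with running
time $n^{O(1/\eps)}$.
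\end{theorem}

Since $\alpha_1>7$ and $\alpha_2>49$,\footnote{The first infimum is attained,
and $3\tau-1-7\ln\tau\ge 6-7\ln(7/3)>0$. Also $\alpha_2\ge\alpha_1^2$, because
$\ln\tau\ge 2(\tau-1)/(\tau+1)$ for $\tau>1$.} these imply both results
of~\cite{KLS18} quoted above. In fact a fixed $\eps$ suffices, so the ratios
$\alpha_1$ and $\alpha_2$ are reached in a fixed polynomial time. One proof
covers both problems, and it uses only the triangle inequality and averaging.
We do not treat matroid median or knapsack median, the further applications
in~\cite{KLS18}.

\subsection{Our Techniques}

We describe the ideas for \kmed. Let $z=|C|-m$ be the number of outliers.

\subsubsection{Keeping a Truncated Cost Within Budget}

Truncate all distances at a radius $r$. For small $r$ the truncated problem is
trivial, and for large $r$ it is the original problem. We raise $r$ in small
steps and make one swap per step, aiming to keep the truncated cost below a
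budget $B\approx3\,\opt$.

As long as fewer than $m$ clients are served at distance below $r$, the
truncated cost equals $\sum_{j\in C}\min\{d(j,S),r\}-zr$. This is a sum over
all clients, which is what the usual swap analysis needs. However, $zr$ can be
far larger than $\opt$, so we cannot afford to lose any factor on it. We
therefore use test swaps that close each current facility at most once. In
exchange, a few optimal facilities are never opened, and we charge them to a
small fraction of the truncated cost.

\subsubsection{Swaps That Serve Too Many Clients}

The formula above fails for a swap that serves more than $m$ clients, because
the surplus clients earn nothing. But the swap analysis only uses connections
of a restricted kind: a client travels at most its current distance plus twice
its optimal distance. These lengths add up to at most $B+2\,\opt$. So if a test
swap serves $m$ clients by such connections, it is already a solution of cost
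about $5\,\opt$. The algorithm does not have to recognize this event. It
returns the best solution it ever examined.

\subsection{Related Work}

The algorithm is a variant of Chen's \emph{successive local
search}~\cite{Chen08}, to which the truncated objective, the geometrically
growing penalty and the use of neighboring solutions as candidates are due.
In~\cite{Chen08} it is one subroutine among several, and handles one case left
by a Lagrangian relaxation. Our contribution is the analysis in
Section~\ref{sec:analysis}, which compares it directly with the optimum and
makes the other components unnecessary. The method of test swaps is that of
Arya et al.~\cite{AGKMMP04}. We follow the version of Gupta and
Tangwongsan~\cite{GT08}, from whom we take the grouping of optimal facilities by
their nearest current facility and the resulting rerouting bound.

Other local search algorithms for these problems relax a constraint. Friggstad
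et al.~\cite{FKRS19} open $(1+\eps)k$ facilities. Gupta et al.~\cite{GKLMV17}
and Guo et al.~\cite{GKLX21} discard extra outliers, and the latter also work
in a truncated metric. For capacitated facility location with outliers,
Dabas~\cite{Dabas26} uses a rising penalty with warm starts, together with a
comparison that loses no factor on the penalties.

Two later papers improve the ratios of~\cite{KLS18}. Gupta, Moseley and
Zhou~\cite{GMZ21} reach $6.994+\eps$ for \kmed by refining the iterative
rounding. Jiang~\cite{Jiang26} reaches $9+\eps$ for \kmeans without solving an
LP, with a better ratio and running time than Theorem~\ref{thm:means}. That
proof combines a primal-dual algorithm, parametric search, interpolation
between two solutions, a structure theorem for a ball-growing partition, and a
dynamic program with color coding. For \kmeans, what we offer is only a much
shorter proof of the bound in~\cite{KLS18}.

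\subsection{Paper Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algorithm} gives the
algorithm and reduces its guarantee to a statement about a single step, which
Section~\ref{sec:analysis} proves. Section~\ref{sec:extensions} records two
extensions that are not needed for Theorems~\ref{thm:median}
and~\ref{thm:means}.

\section{Preliminaries}\label{sec:prelim}

Let $q=1$ for \kmed and $q=2$ for \kmeans, and let $\|\cdot\|$ be the $\ell_q$
norm on $\mathbb{R}^C$. Distances are rational, $1\le m\le|C|$, and $z=|C|-m$.
After deleting duplicates, distinct facilities are at positive distance. Extra
facilities never hurt, so we assume $1\le k\le|F|$, and from now on a
\emph{solution} is a set of exactly $k$ facilities.

For $x\in\mathbb{R}_{\ge0}^C$, let $\low(x)$ be the sum of the $m$ smallest of
the numbers $x_j^q$. This function is monotone in $x$, and
\begin{equation}\label{eq:low}
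\low(x)=\sum_{j\in C}x_j^q-zr^q
\qquad\text{if $x\in[0,r]^C$ has at most $m$ entries below $r$.}
\end{equation}
A solution $T$ serves its $m$ nearest clients, so
$\cost(T)=\low\big((d(j,T))_{j\in C}\big)$.

Fix an optimal solution $O$, of cost $\opt$, and let $C^*$ be the set of $m$
clients it serves. For $j\in C^*$, let $o_j\in O$ be a facility nearest to $j$
and let $b_j=d(j,o_j)$. Put $b_j=0$ for $j\notin C^*$. Thus $\|b\|^q=\opt$.

The algorithm has an integer parameter $p\ge5$. The \emph{neighborhood} $N(S)$
of a solution $S$ consists of the solutions $T$ with $|T\setminus S|\le p$; it
contains $S$. We set
\[
\delta=\frac1{2pk},\qquad \beta=\frac{2q+1}{1-4/p},\qquad B=\beta^q\,\opt .
\]
The budget $B$ appears only in the analysis.

\section{Local Search on Truncated Instances}\label{sec:algorithm}

\subsection{Truncation}

For $r>0$, the \emph{truncated cost} of a solution $T$ is
\[
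\cost_r(T)=\low\big((\min\{d(j,T),r\})_{j\in C}\big).
\]
Clearly $\cost_r(T)\le\cost(T)$ and
$\cost_{(1+\delta)r}(T)\le(1+\delta)^q\,\cost_r(T)$.

Let $d_{\min}$ and $d_{\max}$ be the smallest and largest positive distances
between a client and a facility. (If there are none, every solution is
optimal.) For $r\ge d_{\max}$ we have $\cost_r=\cost$. For $r=d_{\min}$, a
client pays $0$ if it is collocated with an open facility and $r^q$ otherwise.
Hence $\cost_{d_{\min}}$ is minimized by the $k$ facilities with the most
collocated clients.

\subsection{The Algorithm}

Let $r_t=(1+\delta)^t d_{\min}$, and let $L\ge0$ be the least integer with
$r_L\ge d_{\max}$.

\begin{algorithm}[h]
\caption{Local search with a growing radius}\label{alg:main}
\begin{algorithmic}[1]
\State $S_0\gets$ the $k$ facilities with the most collocated clients
\State \textbf{for} $t=0,\dots,L-1$ \textbf{do}
  $S_{t+1}\gets$ a solution in $N(S_t)$ minimizing $\cost_{r_t}$
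\State \Return a solution in $N(S_0)\cup\dots\cup N(S_L)$ minimizing $\cost$
\end{algorithmic}
\end{algorithm}

A neighborhood has $n^{O(p)}$ members, and
$L=O(pk\log(d_{\max}/d_{\min})+1)$ is polynomial in $p$ and $n$. The running
time is therefore $n^{O(p)}$.

\subsection{Putting Everything Together}

The guarantee follows from the next theorem, which is proved in
Section~\ref{sec:analysis}.

\begin{theorem}[One Step]\label{thm:step}
Let $r>0$, and let $S$ be a solution with $\cost_r(S)\le B$. Then some
$T\in N(S)$ has
\[
\text{(i)}\quad \cost(T)\le(\beta+2)^q\,\opt
\qquad\text{or}\qquad
\text{(ii)}\quad \cost_r(T)\le(1-2\delta)B .
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:median} and~\ref{thm:means}]
We claim that Algorithm~\ref{alg:main} returns a solution of cost at most
$(\beta+2)^q\,\opt$. Suppose not. Then no solution in any $N(S_t)$ has
property~(i). We show by induction that $\cost_{r_t}(S_t)\le B$ for all
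$t\le L$. At the start,
$\cost_{r_0}(S_0)\le\cost_{r_0}(O)\le\opt\le B$. If the bound holds for some
$t<L$, then Theorem~\ref{thm:step} gives a neighbor of $S_t$ with
property~(ii), and so
\[
\cost_{r_{t+1}}(S_{t+1})\le(1+\delta)^q\,\cost_{r_t}(S_{t+1})
\le(1+\delta)^2(1-2\delta)B\le B .
\]
Thus $\cost(S_L)=\cost_{r_L}(S_L)\le B$. So $S_L$ has property~(i), a
contradiction.

The ratio $(\beta+2)^q$ equals $5+\frac{12}{p-4}$ for $q=1$ and
$\big(7+\frac{20}{p-4}\big)^2$ for $q=2$. Taking $p=\Theta(1/\eps)$ proves both
theorems.
\end{proof}

For example, $p=10$ gives ratio $7$ for \kmed, and $p=80$ gives a ratio below
$52.8$ for \kmeans.

\section{The Swap Analysis}\label{sec:analysis}

We now prove Theorem~\ref{thm:step}. Fix $r$ and $S$ as in its statement, and
assume throughout that no $T\in N(S)$ has property~(i). For each client $j$,
let $s_j\in S$ be a facility nearest to $j$. Write
\[
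a_j=\min\{d(j,S),r\},\qquad \Phi=\cost_r(S)=\low(a)\le B .
\]

\subsection{Eliminating the Choice of Outliers}

Call a client $j$ \emph{close} if $d(j,S)\le r+b_j$. A close client has
$d(j,S)\le a_j+b_j$, and every other client has $a_j=r$. Sort the clients by
increasing $a_j$, breaking ties in favor of close clients, so that the close
clients come first. Let $M$ consist of the first $m$ clients; then
$\sum_{j\in M}a_j^q=\Phi$. Give each client the \emph{allowance}
\[
u_j=\begin{cases}a_j+2b_j& j\in M,\\ 2b_j& j\notin M.\end{cases}
\]
By the triangle inequality for the $\ell_q$ norm,
\begin{equation}\label{eq:u}
\|u\|^q\le\big(\Phi^{1/q}+2\,\opt^{1/q}\big)^q\le(\beta+2)^q\,\opt .
\end{equation}
Say that a solution $T$ \emph{satisfies} $j$ if $d(j,T)\le u_j$. Let
$x_j(T)=\min\{d(j,T),r\}$ if $T$ satisfies $j$, and $x_j(T)=r$ otherwise.

\begin{lemma}\label{lem:linear}
The set $M$ contains every close client. Moreover,
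$\Phi=\sum_{j\in C}a_j^q-zr^q$, and every $T\in N(S)$ has
\[
\cost_r(T)-\Phi\le\sum_{j\in C}\big(x_j(T)^q-a_j^q\big).
\]
\end{lemma}

\begin{proof}
A solution that satisfies $m$ clients costs at most $\|u\|^q$, so by
\eqref{eq:u} it has property~(i). Hence every $T\in N(S)$ satisfies fewer than
$m$ clients.

The solution $S$ satisfies each close client in $M$, so some client in $M$ is
not close. As the close clients come first, all of them are in $M$. In
particular $a_j=r$ for $j\notin M$, and \eqref{eq:low} gives the formula for
$\Phi$.

For $T\in N(S)$, the vector $x(T)\in[0,r]^C$ has fewer than $m$ entries below
$r$, and $x_j(T)\ge\min\{d(j,T),r\}$ for all $j$. By \eqref{eq:low},
$\cost_r(T)\le\low(x(T))=\sum_{j\in C}x_j(T)^q-zr^q$. Now subtract the formula
for $\Phi$.
\end{proof}

\subsection{Choosing the Test Swaps}

Call $o\in O$ \emph{near} if $d(o,S)\le r$, and in that case let $\eta(o)\in S$
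be a facility nearest to $o$. The \emph{weight} of $o\in O$ is
$w(o)=\sum_{j\in C^*:\,o_j=o}a_j^q$.

\begin{lemma}\label{lem:swaps}
There are a list $\calT$ of at most $k$ solutions in $N(S)$ and a set
$Z\subseteq O$ such that:
\begin{enumerate}[label=(\ref{lem:swaps}\alph*),itemsep=0pt,leftmargin=*]
\item\label{p:close} each $s\in S$ is missing from at most one $T\in\calT$;
\item\label{p:open} each $o\in O\setminus Z$ belongs to some $T\in\calT$;
\item\label{p:backup} if $o$ is near, then every $T\in\calT$ contains $o$ or
  $\eta(o)$;
\item\label{p:light} $\sum_{o\in Z}w(o)\le\Phi/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call each nonempty set $\eta^{-1}(s)$ a \emph{star}, and choose a member of
least weight as its \emph{leader}. The map $\eta$ is injective on the leaders
and $|O|=|S|$, so there is a bijection $\pi:O\to S$ that agrees with $\eta$ on
the leaders.

Let $Z$ consist of the leaders of the stars with more than $p$ members.
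Partition $O\setminus Z$ into \emph{blocks}: each star with at most $p$ members
is a block, and each remaining facility is a block by itself. For each block
$A$, put
\[
T_A=(S\setminus\pi(A))\cup A
\]
on the list, adding back facilities of $S$ if it has fewer than $k$ members.
Then $T_A\in N(S)$, and there are at most $k$ blocks.

Property~\ref{p:close} holds because the sets $\pi(A)$ are disjoint, and
\ref{p:open} holds because $A\subseteq T_A$. For \ref{p:backup}, suppose
$\eta(o)\notin T_A$. Then $\eta(o)\in\pi(A)$, so $A$ contains the leader of the
star of $o$. That leader is not in $Z$, so $A$ is the whole star, and
$o\in T_A$.

Finally, each facility in $Z$ carries at most a $1/p$ fraction of the weight of
its star. If $j\in C^*$ and $o_j$ is near, then $d(j,S)\le b_j+r$, so $j\in M$
by Lemma~\ref{lem:linear}. The stars therefore have total weight at most
$\sum_{j\in M}a_j^q=\Phi$, which proves \ref{p:light}.
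\end{proof}

\subsection{Adding Up the Swaps}

Let $h_j=u_j^q-a_j^q$ for $j\in M$, and $h_j=0$ for $j\notin M$. Then
$h_j\ge0$ and $\sum_{j\in C}h_j\le\|u\|^q-\Phi$.

\begin{claim}\label{cl:client}
Let $T\in\calT$ and $j\in C$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $s_j\in T$, then $x_j(T)\le a_j$.
\item If $j\in C^*$ and $o_j\in T$, then $x_j(T)\le b_j$.
\item If $j\in C^*$, then $x_j(T)^q\le a_j^q+h_j$.
\end{enumerate}
\end{claim}

\begin{proof}
We always have $x_j(T)\le r$, and we have $x_j(T)\le d(j,T)$ whenever
$d(j,T)\le u_j$.

(a) We may assume $a_j<r$. Then $j$ is close, so $j\in M$ and
$d(j,T)\le a_j\le u_j$.

(b) Here $d(j,T)\le b_j\le u_j$.

(c) If $j\notin M$, then $a_j=r$ and there is nothing to prove. For $j\in M$ we
must show $x_j(T)\le u_j$, so we may assume $u_j=a_j+2b_j<r$. Then
$a_j=d(j,S)$ and $d(o_j,S)\le a_j+b_j<r$, so $o_j$ is near. By~\ref{p:backup},
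$T$ contains $o_j$ or $\eta(o_j)$. In both cases
$d(j,T)\le b_j+d(o_j,S)\le a_j+2b_j=u_j$.
\end{proof}

\begin{lemma}\label{lem:sum}
$\displaystyle\sum_{T\in\calT}\big(\cost_r(T)-\Phi\big)
\le\opt+\|u\|^q-\Big(2-\frac1p\Big)\Phi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear}, the left side is at most $\sum_{j\in C}\Delta_j$,
where $\Delta_j=\sum_{T\in\calT}(x_j(T)^q-a_j^q)$. By \ref{p:close} and
Claim~\ref{cl:client}(a), at most one term of $\Delta_j$ is positive. That term
is at most $r^q-a_j^q$, and for $j\in C^*$ it is at most $h_j$ by
Claim~\ref{cl:client}(c). If $j\in C^*$ and $o_j\notin Z$, then by \ref{p:open}
and Claim~\ref{cl:client}(b) some term is at most $b_j^q-a_j^q$, while the
other terms add up to at most $h_j$. Hence
\[
\Delta_j\le
\begin{cases}
r^q-a_j^q & \text{if } j\notin C^*,\\
b_j^q-a_j^q+h_j & \text{if } j\in C^*,\ o_j\notin Z,\\
h_j\le(b_j^q-a_j^q+h_j)+a_j^q & \text{if } j\in C^*,\ o_j\in Z .
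\end{cases}
\]
Exactly $z$ clients lie outside $C^*$. Summing, and using
Lemma~\ref{lem:linear} and \ref{p:light},
\begin{align*}
\sum_{j\in C}\Delta_j
&\le\opt-\Big(\sum_{j\in C}a_j^q-zr^q\Big)+\sum_{j\in C}h_j+\sum_{o\in Z}w(o)\\
&\le\opt-\Phi+\big(\|u\|^q-\Phi\big)+\frac{\Phi}{p}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
If $\Phi\le(1-2\delta)B$, then $T=S$ has property~(ii). Otherwise $B>0$ and
$\Phi>(1-1/p)B$, so $(2-1/p)\Phi\ge(2-3/p)B$. Our choice of $\beta$ gives
\[
1+(\beta+2)^q\le\beta^q+(2q+1)\beta^{q-1}=(2-4/p)\,\beta^q ;
\]
the inequality is an identity for $q=1$, and reduces to $\beta\ge5$ for $q=2$.
Lemma~\ref{lem:sum} and \eqref{eq:u} now yield
\[
\sum_{T\in\calT}\big(\cost_r(T)-\Phi\big)
\le(2-4/p)B-(2-3/p)B=-B/p<0 .
\]
The sum has at most $k$ terms. So some $T\in\calT$ has
$\cost_r(T)\le\Phi-B/(pk)\le(1-2\delta)B$, which is property~(ii).
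\end{proof}

\section{Two Extensions}\label{sec:extensions}

\paragraph{Pre-opened facilities.}
Suppose every solution must contain a given set $F_0$. Restrict the
neighborhoods accordingly, and let $S_0$ consist of $F_0$ and the $k-|F_0|$
other facilities with the most collocated clients. Each
$o\in F_0\subseteq S\cap O$ is near and has $\eta(o)=o$, so by \ref{p:backup}
every $T\in\calT$ contains $F_0$. The proof thus applies unchanged, and a
constant $p$ gives a polynomial-time $\alpha_q$-approximation for these
instances. This implies the technical main theorem
of~\cite[Theorem~3.4]{KLS18} as well. Its hypotheses provide a solution of some
cost $V$ to such an instance, and its conclusion asks for expected cost at most
$\alpha_qV$ plus a nonnegative error term.

\paragraph{Independence from the aspect ratio.}
The number of rounds can be bounded without reference to $d_{\max}/d_{\min}$.
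Try each client--facility distance as the value of $D=\max_jb_j$, and keep the
best output. For the correct value, $D^q\le\opt\le mD^q$. If $D=0$, then $S_0$
is optimal. Otherwise start at $r_0=D/m$, where every solution has truncated
cost at most $\opt$, and stop at the first $r_L>\beta mD$. Then $r_L^q>B$, so
$\cost_{r_L}(S_L)\le B$ again implies $\cost(S_L)=\cost_{r_L}(S_L)$. Each trial
takes $O(pk\log(2m))$ rounds, and the whole algorithm uses
$(|F|+|C|)^{O(1/\eps)}$ arithmetic operations.

\end{document}
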